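\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\wreach}{wreach}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Growth Rate of Weak Coloring Numbers of Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite set of balls in $\R^d$ such that no point is interior to more than $t$ of them. Dvo\v{r}\'ak, Pek\'arek, Ueckerdt and Yuditsky proved that the $k$-th weak coloring number of its intersection graph is $O(k^{2t+d+2}\log k)$. They also gave polynomial bounds for other convex shapes.

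We show that for all $d\ge3$ and $t\ge1$, the worst case is $\Theta(k^{2t+d})$ for balls and $\Theta(k^{2^{d-1}t+d})$ for axis-aligned hypercubes. Ordering the objects by size is asymptotically optimal for balls, but not for hypercubes. The plane is exceptional: for discs, the worst case is $k^{2t+1}$ up to a polylogarithmic factor. We also lower the exponents for homothets of a convex body and for ball-like objects.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with a linear ordering $\prec$ of its vertices. A vertex $u$ is \emph{weakly $k$-reachable} from a vertex $v$ if $u$ is the minimum of some path of length at most $k$ from $v$ to $u$. It is \emph{strongly $k$-reachable} if, in addition, no other vertex of this path precedes $v$. We write $\wreach_k(v)$ for the set of vertices weakly $k$-reachable from $v$, and put
\[
\wcol_{\prec,k}(G)=\max_{v\in V(G)}|\wreach_k(v)|,\qquad \wcol_k(G)=\min_\prec\wcol_{\prec,k}(G).
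\]
The latter is the $k$-th \emph{weak coloring number} of $G$. Strong reachability gives the \emph{strong coloring number} $\scol_k(G)$ in the same way.

These parameters go back to Kierstead and Yang~\cite{KY}, and by a theorem of Zhu~\cite{Zhu} they characterize the classes of bounded expansion. A basic question about such a class is how fast they grow with $k$. For graphs of treewidth $w$, the maximum of $\wcol_k$ is $\binom{k+w}{w}$~\cite{Grohe}, and for simple treewidth $w$ it is $\Theta(k^{w-1}\log k)$~\cite{JM}. For planar graphs, van den Heuvel et al.~\cite{vdH} proved the upper bound $O(k^3)$, and Joret and Micek~\cite{JM} the lower bound $\Omega(k^2\log k)$. We study this question for geometric intersection graphs.

\section{Our results}

An \emph{object} is a compact convex subset of $\R^d$ with non-empty interior. A finite set $S$ of objects is \emph{$t$-thin} if no point is interior to more than $t$ of them. Its \emph{intersection graph} has vertex set $S$, two objects being adjacent when they share a point; for $t=1$ we speak of a \emph{touching graph}. An ordering of $S$ by non-increasing diameter is \emph{sizewise}. An object is \emph{$b$-ball-like} if its volume is at least $1/b$ times that of a ball of the same diameter. Implicit constants may depend on $d$, $t$, $b$ and the object $A$ below, but not on $k$ or $S$. Logarithms are binary.

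For thin sets of homothets or of ball-like objects, sizewise orderings show that $\scol_k=O(k^d)$~\cite{DMN}. Dvo\v{r}\'ak, Pek\'arek, Ueckerdt and Yuditsky~\cite{DPUY} proved that they also give
\[
\wcol_{\prec,k}(G)=O(k^{e+d+2}\log k),
\]
with $e=5^dt$ for homothets of a centrally symmetric object, $e=6^dbt$ for $b$-ball-like objects, and $e=2t$ for balls. Their lower bounds are $\Omega(k^t)$ for $t$-thin squares and $\Omega(k^{2^{d-2}-1})$ for touching hypercubes. Nederlof, Pilipczuk and W\k{e}grzycki~\cite{NPW} improved the sizewise bound for touching discs to $O(k^4\log k)$. Our first result strengthens all these bounds on sizewise orderings.

\begin{theorem}\label{thm-size}
Let $G$ be the intersection graph of a $t$-thin set $S$ of objects in $\R^d$, and let $\prec$ be a sizewise ordering of $S$. Then $\wcol_{\prec,k}(G)=O(k^{w+d})$, where
\begin{itemize}
\item[(a)] $w=\lceil t\vol(A-A)/\vol(A)\rceil$ if $S$ consists of positive homothets of an object $A$, so that $w=2^dt$ when $A$ is centrally symmetric;
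\item[(b)] $w=\lceil 2^dbt\rceil$ if $S$ consists of $b$-ball-like objects;
\item[(c)] $w=2t$ if $S$ consists of balls.
\end{itemize}
\end{theorem}

In two cases we do better with other orderings, which depend on $k$. All hypercubes in this paper are axis-aligned.

\begin{theorem}\label{thm-better}
Let $G$ be the intersection graph of a $t$-thin set $S$, and let $k\ge2$.
\begin{itemize}
\item[(a)] If $S$ consists of hypercubes in $\R^d$ and $d\ge2$, then
\[\wcol_k(G)=O(k^{2^{d-1}t+d}).\]
\item[(b)] If $S$ consists of discs in $\R^2$, then $\wcol_k(G)=O(k^{2t+1}\log^{2t+3}k)$.
\end{itemize}
\end{theorem}

The corresponding lower bounds are as follows.

\begin{theorem}\label{thm-lb}
For all positive integers $t$ and $k$, there exist
\begin{itemize}
\item[(i)] for $d\ge3$, intersection graphs of $t$-thin sets of balls and of hypercubes in $\R^d$ with $\wcol_k=\Omega(k^{2t+d})$ and $\wcol_k=\Omega(k^{2^{d-1}t+d})$, respectively;
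\item[(ii)] intersection graphs of $t$-thin sets of discs, and of squares, with $\wcol_k=\Omega(k^{2t+1})$;
\item[(iii)] for $d\ge2$, an intersection graph of a $t$-thin set of hypercubes in $\R^d$ and a sizewise ordering $\prec$ with $\wcol_{\prec,k}=\Omega(k^{2^dt+d})$;
\item[(iv)] for $d\ge3$, a touching graph of balls in $\R^d$ with $\scol_k=\Omega(k^d)$.
\end{itemize}
\end{theorem}

Together, the three theorems have the following consequences.
\begin{itemize}
\item[(i)] For every $d\ge3$ and every $t$, the worst case is $\Theta(k^{2t+d})$ for balls and $\Theta(k^{2^{d-1}t+d})$ for hypercubes. For example, for touching graphs of balls in $\R^3$ it is $\Theta(k^5)$.
\item[(ii)] For discs, the exponent is exactly $2t+1$, one less than the formula above suggests. For $t=1$ the lower bound matches~\cite{vdH}; for $t\ge2$ a polylogarithmic gap remains. (On the line, the growth is at most linear, by a remark of Joret reported in~\cite{DPUY}.)
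\item[(iii)] The exponent $2^dt+d$ in Theorem~\ref{thm-size}(a) is best possible, and for hypercubes sizewise orderings are far from optimal.
\item[(iv)] The bound $\scol_k=O(k^d)$ is tight for $d\ge3$. In contrast, Micek and Ueckerdt~\cite{MU} showed that the answer for touching graphs of \emph{unit} balls is $\Theta(k^{d-1})$.
\end{itemize}

\section{Upper bounds}

As in~\cite{DPUY}, we count the scales that can be reached from a vertex, and then the objects at each scale. The gain comes from the fact that $w$ huge objects leave almost no room between them. For two touching discs, this was exploited in~\cite{NPW}.

For homothets of $A$ we use the norm with unit ball $A-A$ (for hypercubes, the maximum norm), and otherwise the Euclidean norm. Let $r(u)$ be the diameter of $u$ and $B(p,\rho)$ the closed ball in this norm. The change of norm does not affect sizewise orderings. An object $u$ \emph{fills} the fraction $\vol(u\cap B)/\vol(B)$ of a ball $B$. These fractions sum to at most $t$.

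Suppose that $p\in u$ and $\rho\le r(u)$. Shrinking $u$ towards $p$ to diameter $\rho$ shows that $u$ fills at least $\vol(A)/\vol(A-A)$, $2^{-d}/b$ or $2^{-d}$ of $B(p,\rho)$, in the three cases of Theorem~\ref{thm-size}. Hence, for every point $p$ and all $R\ge\rho$,
\begin{equation}\label{eq-vol}
\text{only $O((R/\rho)^d)$ objects of diameter at least $\rho$ meet $B(p,R)$.}
\end{equation}
A ball $u$ even fills $1/2-O(\rho/r(u))$ of $B(p,\rho)$. Indeed, if $\rho\le r(u)/2$ and $e$ is a unit vector pointing from $p$ to the center of $u$, then $u$ contains all $x\in B(p,\rho)$ with $(x-p)\cdot e\ge\rho^2/r(u)$. Accordingly, let $\delta$ be $\vol(A)/\vol(A-A)$, $2^{-d}/b$ or $1/2$ in the three cases, so that $w=\lceil t/\delta\rceil$.

Whenever we bound the reach of a vertex $v$, we fix a point $o\in v$, rescale so that $r(v)=1$, and write $B_s=B(o,2^s)$ for integers $s\ge0$. For an object $x$, let $\alpha(x)$ be the least $s$ such that $x$ meets $B_s$, and $\beta(x)$ the least $s$ such that $x\subseteq B_s$. The integer interval $[\alpha(x),\beta(x)]$ is the \emph{span} of $x$. The \emph{scale} of a path starting in $v$ is the maximum of $\beta$ on it. By the triangle inequality, a path from $v$ of length at most $k$ and scale $s$ contains an object $x$ with
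\begin{equation}\label{eq-big}
r(x)\ge 2^s/(2k+2).
\end{equation}

The \emph{depth} of $s$ in an interval $[i,j]$ is $m=\min(s-i,j-s)$. If $[i,j]$ lies in the span of $x$ and $m\ge2$, then $x$ has a point $p\in B_{s-m}$, and $r(x)\ge2^{s+m-2}$. Considering the ball $B(p,2^s-2^{s-m})$, we see that
\begin{equation}\label{eq-fill}
\text{$x$ fills at least $\delta-O(2^{-m})$ of $B_s$.}
\end{equation}

\begin{lemma}\label{lemma-cover}
For every fixed integer $w\ge0$, the scales of all paths from $v$ of length at most $k$ can be covered by $O(k^w)$ intervals, each of which is a single integer or lies in the spans of $w$ distinct objects.
\end{lemma}
\begin{proof}
For $F\subseteq S$, an \emph{$F$-step} leads from an integer $i\ge 0$ to $i+1$, or to $\beta(x)$ for some $x\in F$ with $\alpha(x)\le i<\beta(x)$. If $\alpha(x)\le i$ and $\beta(x)\ge i+2$, then $r(x)\ge2^i$. So by \eqref{eq-vol}, there are $O(1)$ steps from $i$. If a step leads from $i'\le i$ to $j>i$, then also a step leads from $i$ to $j$. Adjacent objects $x$ and $y$ satisfy $\alpha(x)\le\beta(y)$, and thus the running maximum of $\beta$ along a path from $v$ starts at $0$ and changes by $S$-steps.

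It therefore suffices to prove the following by induction on $w$: the integers of $[i,j]$ reachable from $i$ by at most $k$ $F$-steps are covered by $O(k^w)$ subintervals of $[i,j]$, each a single integer or contained in the spans of $w$ members of $F$. For $w=0$, take $[i,j]$.

For $w\ge1$, let $i_0=i$ and let $i_{n+1}$ be the farthest target of an $F$-step from $i_n$. All reachable integers lie in $[i_0,i_k]$. We cover those among $i_0,\ldots,i_k$ by singletons. If $i_{n+1}\ge i_n+2$, then $[i_n,i_{n+1}]$ lies in the span of some $x\in F$ with $\beta(x)=i_{n+1}$. A sequence of steps ending strictly between $i_n$ and $i_{n+1}$ enters this range at one of the $O(1)$ targets $i'$ of steps from $i_n$, and does not use $x$ afterwards. Apply the induction hypothesis to $F\setminus\{x\}$ and $[i',\min(j,i_{n+1}-1)]$, for each of the $O(k)$ pairs $(n,i')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-size}]
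Suppose $u\in\wreach_k(v)$ is reached by a path of scale $s$. Then $u\subseteq B_s$. As $u$ is a largest object of the path, \eqref{eq-big} shows that it fills $\Omega(k^{-d})$ of $B_s$. So each scale accounts for $O(k^d)$ objects.

Now take the intervals from Lemma~\ref{lemma-cover}, and let $s$ have depth $m\ge2$ in one of them. The corresponding $w$ objects are not contained in $B_s$. By \eqref{eq-fill}, all the other objects together fill at most $t-w\delta+O(2^{-m})=O(2^{-m})$ of $B_s$. Hence $s$ accounts for only $O(2^{-m}k^d)$ objects, and the whole interval for $O(k^d)$.
\end{proof}

The orderings for Theorem~\ref{thm-better} are built from the beginning, by \emph{placing} lists of vertices one after another. The \emph{cost} of a list $X$ in a graph is the maximum of $|\wreach_k(v)\cap X|$ in an ordering that starts with $X$. A path that weakly reaches a member of a list avoids all earlier lists, so we may compute the cost in the graph of the vertices not placed before.

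The next lemma will be applied at the corners of hypercubes. Its first half adapts Joret's ordering of interval graphs, described in~\cite{DPUY}.

\begin{lemma}\label{lemma-point}
Let $S$ be a $t$-thin set of hypercubes in $\R^d$, where $d\ge2$. For a point $p$, let $\kappa(u)=r(u)/\dist(p,u)\in(0,\infty]$. If $X\subseteq S$ satisfies $\kappa\ge1/(8k)$ on $X$ and $\kappa<1/k$ on $S\setminus X$, then $X$ can be ordered with cost $O(k^d)$.
\end{lemma}
\begin{proof}
Assign to $u$ the interval $I(u)=\{\log\|y-p\|:y\in u\setminus\{p\}\}$. Its length is at most $\log(1+\kappa(u))$, and adjacent objects have intersecting intervals.

Call $u$ \emph{long} if $\kappa(u)\ge4$. Intervals of long objects have length at least $1$, and by \eqref{eq-vol} each real number lies in $O(1)$ of them. Repeatedly place a smallest set $Y$ of unplaced long objects whose intervals cover those of all unplaced long objects. After $O(1)$ rounds, no long object is left. By minimality, the interval of a long object not placed before $Y$ contains at most one interval of $Y$, and so it meets $O(1)$ of them. The interval of an object that is not long also meets $O(1)$ of them. The intervals on all paths of length at most $k$ from a given vertex are covered by those on the two paths that get farthest to the left and to the right. Hence $Y$ has cost $O(k)$.

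Order the rest of $X$ by non-increasing $\kappa$. Suppose that $u$ in this rest is reached from $v$, and that $2^{-i}\le\kappa(u)<2^{1-i}$, so $2^i<16k$. All objects on the path have $\kappa\le16\cdot2^{-i}$. Thus $I(u)$ meets one of $O(k2^{-i})$ unit intervals determined by $v$. By \eqref{eq-vol}, each unit interval is met for $O(2^{id})$ such objects $u$. The sum of $k2^{i(d-1)}$ over $i$ is $O(k^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-better}(a)]
Each $x\in S$ has its \emph{own event} at time $r(x)$, and a \emph{corner event} $(x,p)$ at time $r(x)/k$ for each corner $p$ of $x$. We process the events by non-increasing time. The own event places $x$, unless it has already been placed. The event $(x,p)$ places all unplaced $u$ with
\[\dist(p,u)\le\min(r(x),8k\,r(u)).\]
During an event at time $\tau$, all unplaced objects have diameter at most $\tau$. So Lemma~\ref{lemma-point} applies to each corner event, and we order its list with cost $O(k^d)$.

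Fix a vertex $v$. An object $u\in\wreach_k(v)$ with $u\subseteq B_s$ is a \emph{candidate for $s$} if
\begin{itemize}
\item[(C1)] $r(u)\ge2^s/(8k)$, or
\item[(C2)] $u$ is placed by an event $(x,p)$ with $p\in B_{s+1}$ and $r(x)\ge2^{s-2}$.
\end{itemize}
By \eqref{eq-vol}, there are $O(1)$ events as in (C2), and $O(k^d)$ candidates for $s$. If $u\in\wreach_k(v)$ lies in $B_s$ and is placed at time at least $2^{s-2}/k$, then it is a candidate for $s$. Indeed, if its event is not as in (C2), then it is the own event of $u$, or its corner is at distance at least $2^s$ from $u$, and in both cases (C1) holds. In particular, by \eqref{eq-big}, an object reached by a path of scale $s$ is a candidate for $s$.

Apply Lemma~\ref{lemma-cover} with $w=2^{d-1}t$. It remains to show that an interval $[i,j]$ in the spans of a set $T$ of $w$ hypercubes accounts for $O(k^d)$ objects. Let $e\ge 0$ be least such that $B_e$ contains a corner $p$ of some $x\in T$.

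First, let $s$ have depth $m\ge3$ in $[i,\min(e-1,j)]$. In each coordinate, the projection of a member of $T$ covers at least $1/2-2^{-m}$ of the projection of $B_s$. In some coordinate it covers all of it, since this member has no corner in $B_s$. So it fills at least $2^{1-d}-O(2^{-m})$ of $B_s$, and the objects outside $T$ together fill $O(2^{-m})$. For $m\ge5$ the same holds for $B_{s+2}$. The hypercube of an event as in (C2) is not in $T$ and fills $\Omega(1)$ of $B_{s+2}$. So once $m$ exceeds a constant, there is no such event, and there are $O(2^{-m}k^d)$ candidates for $s$. Altogether, the scales below $e$ account for $O(k^d)$ objects.

Second, suppose $u$ is reached by a path of scale $s$, where $\max(e,i)\le s\le j-3$. This path lies in $B(p,2^{s+1})$, and $r(x)\ge2^{j-2}\ge2^{s+1}$. By \eqref{eq-big}, one of its objects is placed no later than by the event $(x,p)$. Hence so is $u$, and $u$ is a candidate for $j$. The three remaining scales also account for $O(k^d)$ objects.
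\end{proof}

For discs, the dominant term in Theorem~\ref{thm-size} comes from the scales spanned by $2t-1$ discs. At these scales the graph is nearly planar, and we will use its small separators. The following lemma is a form of nested dissection.

\begin{lemma}\label{lemma-dissect}
Let $G$ be a graph and $L\subseteq V(G)$, with $|L|<(3/2)^h$. Suppose that for every $L'\subseteq L$ there are a set $Y$ of at most $c$ vertices and a partition of $L'\setminus Y$ into sets $L_1,L_2$ of size at most $2|L'|/3$ whose distance in $G-Y$ exceeds $2kh$. Then there is a list $X\supseteq L$ of cost at most $ch$, all of whose members are within distance $kh$ of $L$.
\end{lemma}
\begin{proof}
We use induction on $h$; for $h=0$ the set $L$ is empty. Take $Y,L_1,L_2$ for $L'=L$. We can assume that $Y$ is within distance $kh$ of $L$, since every path of length at most $2kh$ from $L_1$ to $L_2$ is. Induction in $G-Y$ gives lists $X_1$ and $X_2$ for $L_1$ and $L_2$. Their distance in $G-Y$ exceeds $2k$, so no vertex reaches both. Concatenate $Y$, $X_1$ and $X_2$.
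\end{proof}

We can assume that $k$ is large. Let $c_1$ and $c_2$ be sufficiently large integer constants, and let $K=c_1k\lceil\log k\rceil$. An integer $n$ is \emph{admissible} if it is a power of two and $c_2\log k\le n\le K$.

\begin{lemma}\label{lemma-flat}
Let $S$ be a $t$-thin set of discs, and let $G$ be the intersection graph of some of its discs of diameter less than $k$. Let $L\subseteq V(G)$ consist of discs of diameter at least $1$ with centers in a square of side $k^3$, and let $D$ be the disc of radius $k^4$ concentric with this square. Let $n$ be admissible, let $T\subseteq S$ consist of $2t-1$ discs of diameter at least $2^n$, and let $Z$ be the set of points of $D$ within distance $2^{-n}$ of the boundary of every disc of $T$.

Then for each integer $K'\in[K/2,K]$, there is a list $X$ of cost $O(K^2\log k/n)$, within distance $K'$ of $L$ in $G$, that meets every path of length at most $K'$ from a disc meeting $Z$ to $L$.
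\end{lemma}
\begin{proof}
Put $\eps=2^{-n}\le k^{-c_2}$. For a point $p$, let $Y(p)$ consist of the discs $u\in V(G)$ having a point $y$ with $\eps^{1/8}\le\|y-p\|\le1/4$ and $r(u)\ge\frac{n}{100K}\|y-p\|$. Applying \eqref{eq-vol} to at most $n$ dyadic annuli gives $|Y(p)|=O(K^2/n)$. On any other disc of $G$, the values of $\log\|y-p\|$ cover a part of $[-n/8,-2]$ of length at most $n/(50K)$. So $K+1$ such discs cannot cover this interval. Therefore $Y(p)$ meets every path of length at most $K$ that contains a disc of $L$ and a disc meeting $B(p,\eps^{1/8})$.

If $Z\subseteq B(p,\eps^{1/2})$ for some $p$, let $X$ consist of the members of $Y(p)$ within distance $K'$ of $L$. Otherwise, take a line $\lambda$ through two points of $Z$ at distance at least $\eps^{1/2}$. Let $D'$ be the disc concentric with $D$ of twice its radius. Inside $D'$, the boundary of a disc of $T$ stays within $O(k^8\eps)$ of a line, and hence within $O(k^{12}\eps^{1/2})$ of $\lambda$. Let $\Sigma$ be the closed strip of points within distance $\eps^{1/3}$ of $\lambda$. Then the interior of each disc of $T$ contains one of the two components of $D'\setminus\Sigma$. So one component is covered $t$ times and the other $t-1$ times. Let $\Omega$ be the component of $\R^2\setminus\Sigma$ containing the latter.

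Call a disc of $G$ \emph{local} if it lies in $D$. All discs within distance $K$ of $L$ in $G$ are local. By thinness, local discs lie in $\Sigma\cup\Omega$, and their interiors do not overlap in $\Omega$. In particular, the intersection of a local disc with $\Sigma$ has diameter $O(\sqrt{k\eps^{1/3}})\le\eps^{1/7}$. If a local disc meets both $\Omega$ and $\Sigma$, its \emph{foot} is the midpoint of its intersection with $\partial\Omega$. Distinct discs have distinct feet.

Let $H$ be the graph whose vertices are the local discs meeting $\Omega$ and a new vertex $a$. Join two discs if they touch in $\Omega$ or their feet are consecutive on $\partial\Omega$, and join $a$ to all discs with a foot. Drawing $a$ outside $\Omega$ shows that $H$ is planar. Let $L_0$ be the set of discs of $L$ within distance $K+1$ of $a$ in $H$, and let $H_0$ be induced by the vertices within distance $2K+1$ of $a$.

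If two intersecting local discs are not adjacent in $H$, then both meet $\Sigma$, so each of them is either outside $H$ or adjacent to $a$. Consequently, if a path of $G$ of length at most $K$ goes from a disc meeting $Z\subseteq\Sigma$ to $L$, then it ends in $L_0$. Similarly, if such a short path starts in $L_0$, then all its discs meeting $\Omega$ belong to $H_0$.

Let $L'\subseteq L_0$, and take a breadth-first search tree of $H_0$ rooted in $a$. By the fundamental cycle argument of Lipton and Tarjan~\cite[proof of Lemma~2]{LT}, we can delete two paths of this tree starting in $a$ and split the rest of $H_0$ into sets $V_1,V_2$ with no edge between them, each containing at most $2|L'|/3$ members of $L'$. Each of the two paths contains at most one disc with a foot. Let $Y$ consist of the discs on these paths together with the sets $Y(p)$ for these at most two feet $p$. Then $|Y|=O(K^2/n)$.

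Suppose that $G-Y$ has a path of length at most $K$ from $L'\cap V_1$ to $L'\cap V_2$, and take a minimal subpath from $V_1$ to $V_2$. Its consecutive discs meet in $\Sigma$. So its ends have feet, at distance at most $(K+1)\eps^{1/7}\le\eps^{1/8}$ from each other. Since discs with consecutive feet are adjacent in $H$, one of the feet $p$ lies between them. Then the path meets $Y(p)$, a contradiction.

As $|L|=O(k^6)$, Lemma~\ref{lemma-dissect} applies to $L_0$ with $h=O(\log k)$ and $2kh\le K$. It gives the required list $X\supseteq L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-better}(b)]
We process the integer powers $\sigma$ of $k$, called \emph{levels}, in decreasing order. At the start of level $\sigma$, all unplaced discs have diameter less than $k\sigma$. Take $\sigma$ as the unit of length and tile the plane by squares of side $k^3$.

For each square, go through the admissible $n$ in decreasing order, and for each $n$ through all sets $T$ for which the set $Z$ of Lemma~\ref{lemma-flat} is non-empty. By \eqref{eq-vol}, there are $O(1)$ such sets for each $n$. For the $e$-th pair $(n,T)$, place the list given by the lemma with $K'=K-ek\ge K/2$. Here the graph consists of the currently unplaced discs, and $L$ of those of diameter at least $\sigma$ with centers in the square. After all squares, place the remaining discs of diameter at least $\sigma$ sizewise. By \eqref{eq-vol}, this last list has cost $O(k^2\log k)$.

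Fix a vertex $v$. At each level, $v$ is within distance $2K$ of the set $L$ for only $O(1)$ squares, and $o\in D$ for each of them. So each level contributes $O(K^2\log k)$ vertices to $\wreach_k(v)$. Call the level $\sigma$ \emph{$n$-flat} if the boundaries of $2t-1$ discs of diameter at least $2^n\sigma$ pass within $2^{-n}\sigma$ of $o$. If so, and $n$ is admissible, then $o\in Z$ for some pair $(n,T)$ in each of these squares. Since $K'$ drops by $k$ from each pair to the next, $v$ reaches no later list of this square, and none of the remaining discs of $L$. Hence an $n$-flat level contributes $O(K^2\log k/n)$.

If the level $\sigma$ contributes at all, then some path $P$ from $v$ of length at most $2K$ consists of discs of diameter less than $k\sigma$ and ends in one of diameter at least $\sigma$. Its scale $s$ satisfies $\sigma/2\le2^s\le k^3\sigma$, by \eqref{eq-big}. Thus each $s$ arises from $O(1)$ levels. Apply Lemma~\ref{lemma-cover} to paths of length at most $2K$, with $w=2t$. The last disc of $P$ fills $\Omega(k^{-6})$ of $B_s$, so by \eqref{eq-fill}, $s$ has depth $O(\log k)$ in its interval. Therefore $O(K^{2t}\log k)$ levels contribute.

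Apply the lemma again, with $w=2t-1$. Let $s$ have depth $m$ in an interval spanned by a set $T$ of $2t-1$ discs. We claim that if $m\ge c_3\log k$, for a large constant $c_3$, then the level is $n$-flat for all $n\le m/3$. The discs of $T$ have diameter at least $2^{m-3}\sigma$ and do not belong to $P$. They meet $B_{s'}$, where $s'=s-\lfloor m/2\rfloor$. If one of them contained $B_{s'}$, then by \eqref{eq-fill} the discs outside $T$ would fill $O(2^{-m/2})$ of $B_{s'}$. But $P$ leaves $B_{s'-1}$, so it contains a disc of diameter $\Omega(2^{s'}/K)$ meeting $B_{s'-1}$, and this disc fills $\Omega(K^{-2})$ of $B_{s'}$. Hence all the boundaries meet $B_{s'}$. As $2^{s'}\le2^{-m/3}\sigma$, the claim follows.

In each of the $O(K^{2t-1})$ intervals, the levels with $m\le K$ thus contribute
\[
O(K^2\log k)\Bigl(c_3\log k+\sum_{m=1}^K\frac1m\Bigr)=O(K^2\log^2k).
\]
Every other level contributes $O(K\log k)$. The total is $O(K^{2t+1}\log^2k)$, as required.
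\end{proof}

\section{Lower bounds}

In this section, the objects are either all balls or all hypercubes, and $k$ is large. It suffices to prove the bounds with radius $O(k)$ in place of $k$.

For balls, the \emph{axis} is the hyperplane $x_1=0$, and the \emph{sectors} are the $q=2$ closed half-spaces it bounds. For hypercubes, the axis is the line $x_1=\cdots=x_{d-1}=0$, and the sectors are the $q=2^{d-1}$ closed regions given by the signs of these coordinates. Every object will lie in a sector. A \emph{pin} is an object with a chosen point on the axis, its \emph{tip}, that belongs to no other object. For a hypercube, the tip must be a corner.

A \emph{$(K,F,M)$-gadget} is a finite set of objects, some of which are called \emph{roots}, whose intersection graph $G$ has the following properties.
\begin{itemize}
\item Each root is adjacent to $M$ pins of its own, which are not roots.
\item Each vertex is within distance $K$ of a root.
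\item For every ordering with $\wcol_{\prec,K}(G)<M$, some root $v$ satisfies $|\wreach_K(v)|\ge F$.
\end{itemize}
One unit of thinness in one sector gains a factor of $k$. Combinatorially, this is the recursion of Grohe et al.~\cite{Grohe}, also used in~\cite{JM}.

\begin{lemma}\label{lemma-amp}
Given a $(K,F,M+1)$-gadget and a sector $O$, there is a $(K+6k,kF,M)$-gadget whose thinness is greater by at most one in $O$, and is not greater in the other sectors.
\end{lemma}
\begin{proof}
We first describe a \emph{branch} at a pin $y$. It consists of $y$, two objects $c$ and $x$ such that $ycx$ is a path, a copy of the given gadget, and for each root of the copy a \emph{connector} adjacent to $x$ and to one pin of this root. The objects $c$, $x$ and the connectors lie in $O$. Together with $y$ they have pairwise disjoint interiors, and they avoid the remaining tips of the copy. The copy is disjoint from $y$ and $c$. All new objects can be put in any given neighborhood of the tip of $y$, as follows.

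For balls, let $c\subseteq O$ be a small ball tangent to the axis and externally tangent to $y$. Let $x\subseteq O$ be a much smaller ball, externally tangent to $c$ and tangent to the axis at a point $p$. Translate the gadget along the axis so that no tip is $p$, and shrink it towards $p$ by a factor $\eps$. A connector is the ball in $O$ that is tangent to the axis at the chosen tip and externally tangent to $x$. Its radius is $O(\eps^2)$, while the tips are $\Omega(\eps)$ apart, so any small enough $\eps$ works.

For hypercubes, by symmetry let $O=[0,\infty)^{d-1}\times\R$, let the tip of $y$ be the origin, and let $x_d\le0$ on $y$. Put the copy within distance $\eps/4$ of $(0,\ldots,0,\eps/2)$, by a homothety preserving the axis and the sectors. For small enough $\gamma$, take $c=[0,\gamma]^d$ and $x=[\gamma,\gamma+\eps]^{d-1}\times[0,\eps]$. The connectors are translates of $c$ along the axis containing the chosen tips.

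Now start with one copy of the gadget and perform $k$ rounds. In each round, for every root of the newest copies, attach branches at $M$ of its unused pins. Use pairwise disjoint neighborhoods of the tips, each meeting no old object other than its pin. The new roots are those of the copies from the last round. The thinness is as claimed. Every root in a branch of $v$ is joined to $v$ through the branch by a path of length $6$, and the first two properties of a gadget follow.

Consider an ordering with $\wcol_{\prec,K+6k}<M$, and a root $v$ of a copy to which branches were attached. If a branch contains a vertex preceding $v$, then it contains a vertex of $\wreach_{K+6}(v)$. So some branch lies entirely after $v$. Its copy has a root $v'$ that weakly $K$-reaches $F$ vertices of this copy. Moreover, $\wreach_{j+6}(v')\supseteq\wreach_j(v)$ for every $j$, and the latter set is disjoint from the branch. Iterating through the $k$ rounds gives the third property.
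\end{proof}

To find initial gadgets, we use a rooted version of the shallow bramble argument of Bousquet et al.~\cite{Bousquet}. Given a set $R$ of vertices, a vertex of a subgraph $G'$ is \emph{central in $G'$} if more than half of $R$ is within distance $K$ of it in $G'$.

\begin{lemma}\label{lemma-central}
Let $G$ be a graph with an ordering $\prec$, and let $A\subseteq V(G)$ contain a vertex central in $G$. Then for some $v\in A$, no vertex of $A$ is central in $G-\wreach_{3K}(v)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the last vertex such that some $v\in A$ is central in $G_\tau=G[\{u:u\succeq\tau\}]$. Put $W=\wreach_{3K}(v)$ and suppose that $v'\in A$ is central in $G-W$. Some $z\in R$ is within distance $K$ of $v$ in $G_\tau$ and within distance $K$ of $v'$ in $G-W$. Walk along these paths from $v$ via $z$ to $v'$, and continue along any path $P$ of length at most $K$ in $G-W$. The minimum of this walk belongs to $W$, so it lies on the part in $G_\tau$ and not on $P$. Hence all vertices of $P$ come after $\tau$. Thus $v'$ is central in $G_\tau-\tau$, a contradiction.
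\end{proof}

Both initial gadgets consist of objects inscribed in interior-disjoint cubes in $[0,\infty)^{d-1}\times\R$. Objects inscribed in equal cubes with a common facet touch at the center of this facet. For a fixed $h>0$ and a range of integers $i$, the roots are inscribed in the cubes
\begin{equation}\label{eq-root}
[-h,0]\times[0,h]^{d-2}\times[ih,(i+1)h].
\end{equation}
Only their contacts at the centers of the facets in $x_1=0$ are used.

After a translation by $h$ in the first coordinate, everything lies in one sector, and we can add any number $M$ of pins inside each cube \eqref{eq-root}. For balls, take disjoint tiny balls tangent to the axis and externally tangent to the root. For hypercubes, reduce the side of the root by a small $\gamma$, keeping a corner farthest from the axis, and put disjoint cubes of side $\gamma$ between the root and the axis.

\begin{lemma}\label{lemma-plane}
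For $d=2$ and every $M$, there is a $1$-thin $(O(k),\Omega(k^2),M)$-gadget contained in one sector.
\end{lemma}
\begin{proof}
For $0\le j\le2k$, \emph{row $j$} consists of the squares of side $3^j$ tiling
\[
[(3^j-1)/2,(3^{j+1}-1)/2]\times[0,5k3^{2k}].
\]
We inscribe an object in each square, and attach a root to each square of row $0$, with $h=1$. We only use the edges at the roots, the edges along the rows, and the edges from each square to the middle one of the three squares beneath it. They form a plane graph whose inner faces are hexagons.

Fix an ordering and $j\in[k,2k]$, and put $N=k3^j$. Cut the roots into blocks of $5N$ consecutive ones, and cut a block into parts $I_1,\ldots,I_5$ of size $N$. The \emph{ray} of a root is the path that climbs from it to row $j$, moving to the middle square of its triple in each lower row. Each vertex is on at most $3^j$ rays. Consider the subgraph formed by three consecutive parts and the rows $0,\ldots,j$ above them, and a set $W$ of at most $k/10$ of its vertices. At most $N/10$ rays meet $W$.

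We claim that two roots of this subgraph whose rays avoid $W$ are joined in it by a path of length at most $K=O(k)$ avoiding $W$. We can assume that the rays are disjoint. Let $P$ be the path in row $j$ between their ends, and consider the hexagons in the region bounded by $P$, the rays and row $0$. Let $W'$ consist of the vertices that can be reached from $W\cap V(P)$ by moving between vertices of $W$ on a common hexagon of the region. Since $|W|<j$, the set $W'$ avoids row $0$. Add to $E(P)$, modulo two, the boundaries of all hexagons of the region that meet $W'$. All edges at vertices of $W'$ cancel, and no other vertex of $W$ is involved. The result has $O(k)$ edges and contains a path between the ends of $P$. This proves the claim.

For $v\in I_1$, let $W_j(v)$ be the part of $\wreach_{3K}(v)$ in the subgraph given by $I_3,I_4,I_5$. For $v\in I_5$, use $I_1,I_2,I_3$ instead. Let $R=I_3$ and $A=\{v\in I_1\cup I_5:|W_j(v)|\le k/10\}$. Suppose that $A$ contains at least half of each of $I_1$ and $I_5$. Then for each $v\in A$, some root of $A$ at the opposite end of the block has its ray disjoint from $W_j(v)$, and so is central in $G-\wreach_{3K}(v)$. This contradicts Lemma~\ref{lemma-central}.

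Hence, for each $j$, at least a tenth of all roots have $|W_j(v)|>k/10$. The centers of $v$ and of a member of $W_j(v)$ differ in the second coordinate by an amount between $k3^j$ and $5k3^j$. So a vertex belongs to $W_j(v)$ for at most two values of $j$, and the average of $|\wreach_{3K}(v)|$ over the roots is $\Omega(k^2)$.
\end{proof}

From now on, let $d\ge3$ unless stated otherwise. Here each of $k$ scales can be made to contribute $k^d$ vertices. We turn each cube into a piece of a network in which a deleted vertex causes only a constant delay.

Split a cube into $3^d$ \emph{children}, labelled by $\{0,1,2\}^d$. Its \emph{cross} consists of the $2d+1$ children whose label has at most one coordinate other than $1$. The other children \emph{survive}, and are split in the same way, as in the Menger sponge. The cube itself is the survivor of generation $0$. Let $C=2^{d+3}d$ and $g=\lceil\log_3(Ck)\rceil+1$. The \emph{sponge} of a cube is the set of objects inscribed in the cubes of the crosses of its survivors of generations $0,\ldots,g$. These objects have disjoint interiors.

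Each cross gives a connected subgraph, and the crosses of equal survivors with a common facet touch. The cross of a survivor of generation less than $g$ is joined inside this survivor to the cross of any child $(a_1,\ldots,a_d)\in\{0,2\}^d$ by a path of length $O(1)$, through the children $(a_1,\ldots,a_i,1,\ldots,1)$. Two interior-disjoint cubes are \emph{linked} if one of them shares a whole facet either with the other, or with a child of the other labelled from $\{0,2\}^d$.

\begin{lemma}\label{lemma-sponge}
Let $Q_1,\ldots,Q_n$ be interior-disjoint cubes, consecutive ones being linked. Let $W$ be a set of at most $k$ objects of their sponges, none in $Q_1$ or $Q_n$. Then the crosses of $Q_1$ and $Q_n$ are joined through the sponges by a path of length $O(n+k)$ avoiding $W$.
\end{lemma}
\begin{proof}
Let $Q$ be one of the cubes, let $N$ be the number of members of $W$ in it, and let $\ell(Q)\ge0$ be the least integer with $3^{\ell(Q)}\ge CN$. Then $\ell(Q)<g$ and $3^{\ell(Q)}=O(N+1)$. A \emph{corner cube} of $Q$ is a survivor obtained using only labels from $\{0,2\}^d$. A \emph{row} of generation $\ell$ consists of the $3^\ell$ subcubes obtained from a corner cube of generation $\ell$ by varying its position in one coordinate. All of them are survivors, since $d\ge3$.

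In each direction there are $2^{(d-1)\ell}\ge3^\ell$ disjoint rows. So for $\ell\ge\ell(Q)$, a random one contains a member of $W$ with probability at most $1/C$. Two independent uniformly random corner cubes of generation $\ell(Q)$ are joined by $d$ rows, changing one coordinate at a time, and each of these rows is uniformly distributed. Hence some corner cube of this generation, the \emph{hub} of $Q$, is joined by $d$ rows free of $W$ to all but a fraction $d/C$ of them. Call the cubes so joined \emph{good}, together with all corner cubes of generation at most $g$ inside them. The cross of a good cube of generation $\ell$ is joined to the cross of the hub by a path of length $O(3^\ell)$ avoiding $W$.

Let $Q$ and $Q'$ be consecutive, where $Q'$ shares a facet with $Q''$, which is $Q$ or a child of $Q$ as in the definition. Put $\ell=\max(\ell(Q),\ell(Q'))$. Choose a random corner cube of $Q'$ of generation $\ell$, and take its translate in $Q''$. The latter is uniform on at least a fraction $2^{-d}$ of the corner cubes of $Q$ of its generation. With probability at least $1-(2^d+1)(d+1)/C>0$, both cubes are good, and their rows perpendicular to the common facet are free of $W$. These two rows abut. So the crosses of the two hubs are joined by a path of length $O(3^\ell)$ avoiding $W$. Finally, $Q_1$ and $Q_n$ are their own hubs, and the lengths sum to $O(n+|W|)$.
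\end{proof}

It remains to arrange the cubes so that, at $k$ scales simultaneously, pairs of roots are joined by short routes of total congestion $O(k^{1-d})$.

\begin{lemma}\label{lemma-space}
For $d\ge3$ and every $M$, there is a $1$-thin $(O(k),\Omega(k^{d+1}),M)$-gadget contained in one sector.
\end{lemma}
\begin{proof}
For $x\in[0,\infty)^{d-1}\times\R$, let $\rho(x)=\max(1,x_1\varphi(x_2/x_1-1))$, with $\rho(x)=1$ if $x_1=0$, where
\[
\varphi(s)=\begin{cases}2k^{-1/2}-s&\text{if $-1\le s\le k^{-1/2}$,}\\ 1/(ks)&\text{if $s\ge k^{-1/2}$.}\end{cases}
\]
Since $\varphi\le3$, $|\varphi'|\le1$ and $(1+s)|\varphi'(s)|\le2$, the function $\rho$ is Lipschitz with an absolute constant.

We take a Whitney-type decomposition. A cube is \emph{triadic} if it has side $3^i$ and corners in $3^i\mathbb{Z}^d$ for some integer $i$. Let $h$ be a sufficiently small power of $3$, depending only on $d$. The \emph{cells} are the maximal triadic cubes $Q\subseteq[0,\infty)^{d-1}\times\R$ of side at most $h\min_Q\rho$. They tile this region. By maximality and the Lipschitz property, a cell containing $x$ has side between $h\rho(x)/4$ and $h\rho(x)$. Thus the sides of intersecting cells differ by a factor of at most $3$. The cells along the $x_d$-axis have side $h$.

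If a cell lies against a facet of a larger cell, then this facet is covered from the outside by $3^{d-1}$ equal cells, and those in its corners are linked to the larger cell. A curve $\Gamma$ meets $O(1+\int_\Gamma|dx|/\rho)$ cells. It follows that cells containing the ends of $\Gamma$ are joined by a sequence of $O(1+\int_\Gamma|dx|/\rho)$ distinct cells, consecutive ones linked, each of which intersects a cell meeting $\Gamma$. We call such a sequence a \emph{route} of $\Gamma$. If a cell $Q$ of side $\lambda$ is on the route, then
\begin{equation}\label{eq-near}
\text{some $x\in\Gamma$ satisfies $\dist(x,Q)=O(\lambda)$ and $\rho(x)=\Theta(\lambda)$.}
\end{equation}

Let $U_0$ be the power of $3$ in $[k^{d+2},3k^{d+2})$. Take the sponges of all cells, and the roots \eqref{eq-root} with $0\le i<3^kU_0/h$. Each root touches the cross of the cell next to it. For each of the $k$ values $U=3^jU_0$ with $0\le j<k$, cut $[0,3^kU_0]$ into \emph{blocks} of length $U$. Given a block $I$, choose
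\[
z,z'\in I,\qquad u_0\in[U,2U],\qquad s_0\in[1/2,1],\qquad\xi\in[0,1]^{d-3}
\]
uniformly and independently, and put $u_1=k^{-d}U$. Let $\Gamma$ be the curve of points $(u,(1+s)u,u\xi,x_d)$ that starts with $x_d=z$ and runs as follows:
\begin{itemize}
\item[(P1)] $s=-1$, and $u$ grows from $0$ to $u_1$;
\item[(P2)] $u=u_1$, and $s$ grows to $s_0k^{-1/2}$;
\item[(P3)] $s=s_0(u/U)^{1/(2d)}$, and $u$ grows from $u_1$ to $u_0$;
\item[(P4)] $x_d$ moves from $z$ to $z'$.
\end{itemize}
It then returns along (P3), (P2) and (P1) with $x_d=z'$. Its ends determine two independent uniformly random roots of the block.

The integral $\int|dx|/\rho$ is $O(\log u_1)=O(k)$ on (P1) and $O(\log k)$ on (P2). On (P3) and (P4) we have $k^{-1/2}/2\le s\le2$ and $\rho=\Theta(u/(ks))$. So the integral is $O(k)$ on (P4), and on (P3) it is
\[
O\Bigl(k\int_0^{2U}(u/U)^{1/(2d)}\,\frac{du}{u}\Bigr)=O(k).
\]
Hence the route has $O(k)$ cells.

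Next, fix a cell $Q$ of side $\lambda$. We bound the probability of \eqref{eq-near}, uniformly in the block. On (P1) or (P2), it requires that $\lambda=O(k^{-d}U)$ and that $z$ lies in a given interval of length $O(\lambda)$. These probabilities are $O(\lambda/U)$, and their sum over $U$ is $O(k^{-d})$.

For (P3), let $\bar u$ be the first coordinate of the center of $Q$, and put $\eta=\bar u/U$ and $\theta=\lambda/\bar u$. At a point as in \eqref{eq-near}, we have $\lambda=O(u/\sqrt k)$, and so $u=\Theta(\bar u)$. Consequently,
\[
\eta=O(1),\qquad s=\Theta(\eta^{1/(2d)}),\qquad\theta=\Theta(k^{-1}\eta^{-1/(2d)}).
\]
The position of $Q$ determines $z$ up to $O(\lambda)$, determines $s$ and $\xi$ up to $O(\theta)$, and determines $u$ up to a relative error $O(\theta)$. It therefore determines $s_0$ up to $O(\theta\eta^{-1/(2d)})$. As $\lambda/U=\eta\theta$, the probability is
\[
O\bigl(\eta\theta\cdot\theta^{d-3}\cdot\theta\eta^{-1/(2d)}\bigr)=O(k^{1-d}\eta^{1/2}).
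\]
The same computation applies to (P4), with $u_0$ in the role of $z$, and the return is symmetric. Since $\eta=O(1)$, the sum of these probabilities over $U$ is $O(k^{1-d})$.

For an object $y$, let $\omega_U(y)$ be the maximum over the blocks of
\begin{multline*}
\tfrac1k\Pr[\text{$y$ lies in a cell of the route}]\\
+\Pr[\text{$y$ is one of the two roots or lies in an end cell of the route}].
\end{multline*}
The second term is $O(1/U)$. Hence
\begin{equation}\label{eq-weight}
\sum_U\omega_U(y)=O(k^{-d})\quad\text{for every $y$.}
\end{equation}
Let $W$ be a set of objects of total weight $\omega_U(W)\le1/10$. By Markov's inequality and Lemma~\ref{lemma-sponge}, with probability at least $9/10$ the two roots are joined by a path of length at most $K=O(k)$ avoiding $W$. Keep only the finitely many objects within distance $K$ of a root, and let $G$ be their intersection graph. If $R$ is the set of roots of a block, then at least $4/5$ of $R$ is central in $G-W$.

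Fix any ordering of $G$, and let $A=\{v\in R:\omega_U(\wreach_{3K}(v))\le1/10\}$. Lemma~\ref{lemma-central} gives $|A|<|R|/2$. So the average of $\omega_U(\wreach_{3K}(v))$ over all roots is at least $1/20$. Summing over the $k$ values of $U$ and using \eqref{eq-weight}, we find that the average of $|\wreach_{3K}(v)|$ is $\Omega(k^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lb}]
(i) and (ii). Start with the gadget from Lemma~\ref{lemma-space} or Lemma~\ref{lemma-plane}, with $M=k^{qt+d}+qt$. Apply Lemma~\ref{lemma-amp} $t-1$ times to its sector and $t$ times to each other sector. The result is $t$-thin, its radius parameter is $O(k)$, and its parameter $F$ has been multiplied by $k^{qt-1}$. A $(K,F,M)$-gadget has $\wcol_K\ge\min(F,M)$, which gives $\Omega(k^{qt+d})$ for $d\ge3$ and $\Omega(k^{2t+1})$ for $d=2$.

\smallskip
(iii) Let $d\ge2$. We build sizewise ordered sets of hypercubes, each hypercube lying in one of the $2^d$ orthants. The last hypercube $v$ has a corner at the origin, and no other contains the origin. We only count paths from $v$ that leave it through the opposite corner.

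Name unit cubes by their smallest corners, and let $\mathbf1=(1,\ldots,1)$. Let $P$ consist of
\begin{itemize}
\item the \emph{wire} $4e_1+i\mathbf1$, for $1\le i\le2k$;
\item the \emph{bridge} $(4+i)e_1+\mathbf1$, for $1\le i\le4$; and
\item the \emph{grid} $4e_1+(2k+1)\mathbf1+a$, for $a\in\{0,\ldots,k-1\}^d$ with $a_1\le a_2$.
\end{itemize}
Take the scaled copies $2^jP$ for $0\le j<k$, and the unit cubes $ie_1$ for $0\le i\le4$, the first of which is $v$. The interiors are disjoint. Indeed, in $P$ the wire and the grid satisfy $x_1-x_2\le5$, the bridge satisfies $x_2\le2$, and everything satisfies $1\le x_2\le3k+1$. In $2^jP$ with $j\ge1$, the wire and the bridge satisfy $x_1-x_2\ge6$ and $x_2\ge2$, and the grid satisfies $x_2\ge4k+2$.

Each bridge joins the start of its wire to the start of the next one. Among cubes of equal size, put first those farther from the start of their wire (from $v$, for unit cubes), measuring distance through cubes of this size. Then all $\Omega(k^{d+1})$ cubes are weakly $O(k)$-reachable from $v$.

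Now let such a set be given, with $v$ in an orthant $O'$, and let $O$ be $O'$ or share a facet with it. By symmetry, let $O=[0,\infty)^d$. For rapidly increasing $\gamma_0,\ldots,\gamma_k$, take the new last hypercube $[0,\gamma_0]^d$, and for each $0\le i<k$ take
\begin{itemize}
\item the cubes of side $\gamma_i$ tiling $(O\cup O')\cap\bigl([-2\gamma_i,2\gamma_i]^d\setminus(-\gamma_i,\gamma_i)^d\bigr)$;
\item the cube $[2\gamma_i,\gamma_{i+1}]^d$; and
\item a scaled copy of the given set inside $(-\gamma_{i+1},\gamma_{i+1})^d$, in which $v$ has side greater than $3\gamma_i$ and the other cubes avoid $[-2\gamma_i,2\gamma_i]^d$.
\end{itemize}
In the $i$-th copy, reduce the side of $v$ by $2\gamma_i$, keeping its far corner. This cube is joined to the new last hypercube through $O(k)$ cubes of side at most $\gamma_i$. So the number of reached cubes is multiplied by $k$, the radius stays $O(k)$, and the thinness grows by at most one, in $O$ only. Visit the orthants in a Gray code order, until each has been used $t$ times. After these $2^dt-1$ steps, $\Omega(k^{2^dt+d})$ cubes are reached.

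\smallskip
(iv) We follow the argument for grids in~\cite{MU}, replacing the vertices by sponges. Let $G$ be the touching graph of the sponges of the $k^d$ unit cubes tiling $[0,k]^d$, and let $W$ be a set of at most $k^d/(10d)$ vertices. Join two random unit cubes by changing one coordinate at a time. A given cube is used with probability at most $dk^{1-d}$, so Lemma~\ref{lemma-sponge} applies with probability at least $4/5$. Hence $G-W$ has a subgraph of radius at most $K=O(k)$ containing the central balls of more than half of the unit cubes.

These subgraphs pairwise intersect as $W$ varies. If a family of pairwise intersecting subgraphs of radius at most $K$ cannot be hit by fewer than $n$ vertices, then $\scol_{4K}(G)\ge n$; see~\cite{Bousquet} and~\cite[Lemma~2]{MU}. Therefore $\scol_{4K}(G)>k^d/(10d)$.
\end{proof}

\section{Conclusions}

In every dimension $d\ge3$, the weak coloring numbers of thin sets of balls and of hypercubes are now known up to a constant factor. For discs we have determined the exponent. Our arguments leave the following questions open.
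\begin{itemize}
\item Can the logarithmic factor in Theorem~\ref{thm-better}(b) be removed for $t\ge2$? Is the exponent for $t$-thin squares also $2t+1$? We have shown that it lies between $2t+1$ and $2t+2$.
\item What is the exponent of $\wcol_k$ for homothets of a given convex body? For hypercubes, is it attained by one ordering for all $k$?
\end{itemize}

\begin{thebibliography}{11}

\bibitem{Bousquet}
{\sc N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, and P.~Micek}, {\em Shallow brambles}, Discrete Mathematics \& Theoretical Computer Science, 27(3) (2025). arXiv:2502.04177.

\bibitem{DMN}
{\sc Z.~Dvo\v{r}\'ak, R.~McCarty, and S.~Norin}, {\em Sublinear separators in intersection graphs of convex shapes}, arXiv:2001.01552 (2020).

\bibitem{DPUY}
{\sc Z.~Dvo\v{r}\'ak, J.~Pek\'arek, T.~Ueckerdt, and Y.~Yuditsky}, {\em Weak coloring numbers of intersection graphs}, arXiv:2103.17094 (2021). Also in SoCG 2022, LIPIcs 224, pp.~39:1--39:15.

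\bibitem{Grohe}
{\sc M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos}, {\em Coloring and covering nowhere dense graphs}, SIAM Journal on Discrete Mathematics, 32 (2018), pp.~2467--2481.

\bibitem{JM}
{\sc G.~Joret and P.~Micek}, {\em Improved bounds for weak coloring numbers}, Electronic Journal of Combinatorics, 29 (2022), P1.60.

\bibitem{KY}
{\sc H.~Kierstead and D.~Yang}, {\em Orderings on graphs and game coloring number}, Order, 20 (2003), pp.~255--264.

\bibitem{LT}
{\sc R.~J. Lipton and R.~E. Tarjan}, {\em A separator theorem for planar graphs}, SIAM Journal on Applied Mathematics, 36 (1979), pp.~177--189.

\bibitem{MU}
{\sc P.~Micek and T.~Ueckerdt}, {\em Strong coloring numbers of grids}, arXiv:2610.21506 (2026).

\bibitem{NPW}
{\sc J.~Nederlof, M.~Pilipczuk, and K.~W\k{e}grzycki}, {\em Bounding generalized coloring numbers of planar graphs using coin models}, Electronic Journal of Combinatorics, 30 (2023), P3.33.

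\bibitem{vdH}
{\sc J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz}, {\em On the generalised colouring numbers of graphs that exclude a fixed minor}, European Journal of Combinatorics, 66 (2017), pp.~129--144.

\bibitem{Zhu}
{\sc X.~Zhu}, {\em Colouring graphs with bounded generalized colouring number}, Discrete Mathematics, 309 (2009), pp.~5562--5568.

\end{thebibliography}

\end{document}
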